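\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mrm{L}}
\newcommand{\mH}{\mrm{H}}
\newcommand{\mV}{\mrm{V}}
\newcommand{\mW}{\mrm{W}}
\newcommand{\rcoef}{\mathcal{R}}
\newcommand{\tcoef}{\mathcal{T}}
\newcommand{\utr}{u_{\mrm{tr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the Fano resonance\\[6pt] in waveguides}\\[14pt]
{\small (Claude. Autonomous unpublished manuscript)}
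\end{center}
\vspace{0.3cm}

\noindent\textbf{Abstract.}
We study the scattering matrix of an acoustic waveguide near a configuration supporting a trapped mode, when the walls are displaced by an amount $\eps$ and the spectral parameter $\lambda$ varies. Chesnel and Nazarov determined its limits along lines and parabolas of the $(\eps,\lambda)$ plane by an asymptotic analysis of the augmented scattering matrix. We give an elementary proof of their theorem. Solving the variational problem on a hyperplane which avoids the trapped mode, we obtain an exact formula for the scattering matrix in terms of smooth functions of $(\eps,\lambda)$. Taylor's formula then gives the result, with a uniform error estimate and with no assumption on the decay rate of the trapped mode. Non reflection and perfect reflection in monomode regime follow.

\section{Introduction}\label{SectionIntro}

We are interested in the propagation of time-harmonic waves in a two-dimensional waveguide with sound-hard walls. Suppose that at some value $\lambda^0$ of the spectral parameter, the waveguide supports a trapped mode, that is a non zero solution of finite energy. After a deformation of the walls of amplitude $\eps$, this mode usually disappears. The scattering matrix $\mathsf{s}(\eps,\lambda)$ then undergoes a variation of order one on a very short interval of values of $\lambda$. This is the Fano resonance \cite{Fano61}.

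Chesnel and Nazarov \cite[Thm.~5.1]{ChNa18} described this behaviour precisely. Along every line $\lambda=\lambda^0+\eps\lambda'$ but one, $\mathsf{s}(\eps,\lambda)$ tends to $\mathsf{s}(0,\lambda^0)$. Along the parabolas tangent to the exceptional line, under a non degeneracy condition, it has a limit which depends on the parabola. They deduced that certain symmetric waveguides transmit, or reflect, all the incident energy \cite[Thm.~6.1]{ChNa18}. The first result is also the starting point of \cite{ChNa20} and is presented in the lecture notes \cite{Ches25}. Its proof has three ingredients: the augmented scattering matrix \cite{KaNa02}, built with exponentially growing waves; a formal expansion of this matrix; and error estimates in weighted spaces with detached asymptotics, for which the reader is sent to the method of \cite{Naza13}. The goal of the present note is to give a complete proof which needs none of the three.

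The idea is to solve the variational problem on a hyperplane which does not contain the trapped mode. There it is well posed, and only one scalar equation is left. This leads to the identities
\begin{equation}\label{IntroFormula}
\mathsf{s}=\mathsf{b}+i\,\frac{g^{\top}g}{D},\qquad\qquad \Im m\,D=-\frac{|g|^2}{2},
\end{equation}
where the matrix $\mathsf{b}$, the row $g$ and the number $D$ are smooth functions of $(\eps,\lambda)$. Both $g$ and $D$ vanish at $(0,\lambda^0)$, and their gradients come from a single computation. The second identity supplies the only second order information that is needed. Apart from Green's formula, the tools are the Fredholm alternative, the regularity of solutions up to a smooth wall, and Taylor's formula.

None of these tools is new. The elimination leading to (\ref{IntroFormula}) is a Schur complement, known in scattering theory as Feshbach's method \cite{Fesh62,Howl75}, and approximate formulas of the same shape are familiar from coupled-mode theory \cite{FaSJ03}. The formulation with a Dirichlet-to-Neumann operator is classical \cite{BoSt94}, as is the differentiation with respect to the domain \cite[Chap.~5]{HePi18}. Among rigorous studies of the Fano resonance, the closest in spirit concern periodic structures. Shipman, Venakides and Tu \cite{ShVe05,ShTu12} write the scattering coefficients as quotients of analytic functions, the denominator being a small eigenvalue of an operator family, and apply the Weierstrass preparation theorem. Lu and Zhou \cite{LuZh26} use a variational formulation and the implicit function theorem to continue a trapped mode into fields with a prescribed phase shift, in order to study its robustness. Our contribution is to arrange the elimination so that the theorem of \cite{ChNa18}, with its constants, can be read off directly. No complex frequency and no eigenvalue perturbation are involved.

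The outline is as follows. Section \ref{SectionToy} shows the argument on a $2\times2$ system and Section \ref{SectionSetting} fixes the notation. In Section \ref{SectionPerturbed}, we prove (\ref{IntroFormula}) and compute the derivatives we need. In Section \ref{SectionFano}, we derive the Fano resonance and check that our constants are those of \cite{ChNa18}. Section \ref{SectionRT} deals with non reflection and perfect reflection. The main results are Theorems \ref{MainThm} and \ref{ThmRT}.

\section{A $2\times2$ toy problem}\label{SectionToy}

For real $\eps$, $\delta$, consider the system
\[
-\frac{i}{2}\,u_1+\eps\,u_2=-i,\qquad\qquad \eps\,u_1-\delta\,u_2=0,
\]
and call $s=u_1-1$ its reflection coefficient. When $\eps=\delta=0$, the vector $(0,1)$ plays the part of a trapped mode. Leave aside the second equation. The solutions of the first one are the vectors $z+c\,\phi$, $c\in\Cplx$, with $z=(2,0)$ and $\phi=(-2i\eps,1)$. On $z$ and $\phi$, the left hand side of the second equation takes the values $g=2\eps$ and $D=-\delta-2i\eps^2$. Hence $c=-g/D$ and
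\[
s=1+i\,\frac{g^2}{D}=\frac{\delta-2i\eps^2}{\delta+2i\eps^2}\qquad\mbox{for }(\eps,\delta)\ne(0,0).
\]
Thus $s$ tends to $1$ along the lines $\delta=\eps\lambda'$, $\lambda'\ne0$, and equals $(\mu-2i)/(\mu+2i)$ on the parabola $\delta=\eps^2\mu$. We shall repeat this computation in the waveguide, with $u_1$ in a Hilbert space.

\section{Setting}\label{SectionSetting}

We use the framework of \cite{ChNa18}. The waveguide $\Om\subset\R^2$ is a connected Lipschitz open set, invariant under $x\mapsto-x$ and equal to $\R\times(0;1)$ outside a bounded region. We set $\Om_+:=\Om\cap\{x>0\}$ and $\Upsilon:=\Om\cap\{x=0\}$. Suppose that for some integer $m\ge1$, the Neumann Laplacian in $\Om$ has a simple eigenvalue $\lambda^0\in(\pi^2(m-1)^2;\pi^2m^2)$. We choose a real eigenfunction $\utr$ with $\|\utr\|_{\mL^2(\Om_+)}=1$. It is even or odd in $x$, and $\mrm{ABC}(u)=0$ will denote accordingly the Neumann or the Dirichlet condition on $\Upsilon$.

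Let $\gamma\subset\partial\Om_+\setminus\overline{\Upsilon}$ be a smooth arc with outward unit normal $\nu$, and let $H\in\mathscr{C}^\infty_0(\gamma)$ be real. Near $\gamma$ we use the arc length $s$ and the signed distance $n$, positive outside $\Om_+$. For small $\eps\in\R$, the domain $\Om_+^\eps$ is obtained by moving the wall from $n=0$ to $n=\eps H(s)$. For $p=(\eps,\lambda)$ close to $p^0:=(0,\lambda^0)$, we study the problem
\begin{equation}\label{Pb}
\begin{array}{|rcll}
\Delta u+\lambda u&=&0&\mbox{ in }\Om_+^\eps\\[3pt]
\partial_{\nu^\eps}u&=&0&\mbox{ on }\partial\Om_+^\eps\setminus\overline{\Upsilon}\\[3pt]
\mrm{ABC}(u)&=&0&\mbox{ on }\Upsilon,
\end{array}
\end{equation}
where $\nu^\eps$ is the outward unit normal to $\partial\Om_+^\eps$. Set $\varphi_0=1$, $\varphi_j(y)=\sqrt2\cos(\pi jy)$ for $j\ge1$, and $\alpha_j=|\lambda-\pi^2j^2|^{1/2}$. The propagating modes are
\[
w_j^\pm(x,y)=(2\alpha_j)^{-1/2}e^{\pm i\alpha_jx}\varphi_j(y),\qquad j=0,\dots,m-1.
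\]
The scattering matrix $\mathsf{s}(p)=(s_{kj})\in\Cplx^{m\times m}$ is defined by the solutions of (\ref{Pb}) of the form
\begin{equation}\label{ScaSol}
w_j^-+\sum_{k=0}^{m-1}s_{kj}\,w_k^++\dots,\qquad j=0,\dots,m-1,
\end{equation}
where the dots decay exponentially as $x\to+\infty$. It is a classical consequence of Green's formula that $\mathsf{s}(p)$ is unitary and symmetric \cite[Chap.~5]{NaPl94}. We write $\mathfrak{s}:=\mathsf{s}(p^0)$, and $\zeta=(\zeta_0,\dots,\zeta_{m-1})$ for a row of solutions (\ref{ScaSol}) at $p=p^0$. Finally, we set
\begin{equation}\label{DefEll}
\ell(v):=\int_\gamma H\,(\partial_sv\,\partial_s\utr-\lambda^0v\,\utr)\,ds,\qquad\ell_m:=\ell(\utr)\in\R,
\end{equation}
\begin{equation}\label{DefTau}
\tau:=\ell(\zeta)-\ell_m\int_{\Om_+}\zeta\,\utr\,dxdy\in\Cplx^{1\times m}.
\end{equation}
Each $\zeta_j$ is defined up to a multiple of $\utr$, and this choice has no effect on $\tau$. Since $\overline{\mathfrak{s}}\,\mathfrak{s}=\mrm{Id}$, the entries of $\overline{\zeta}\mathfrak{s}-\zeta$ decay at infinity, so they are multiples of $\utr$. Therefore
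\begin{equation}\label{TauReal}
\overline{\tau}\,\mathfrak{s}=\tau.
\end{equation}

\section{Perturbation of the variational problem}\label{SectionPerturbed}

\subsection{Reduction to a fixed bounded domain}

Let $\chi$ be a smooth real cut-off function with small support such that $\chi(0)=1$. Define the vector field $X:=\chi(n)H(s)\nu(s)$, extended by zero. For small $\eps$, the diffeomorphism $\Phi_\eps:=\mrm{Id}+\eps X$ maps $\Om_+$ onto $\Om_+^\eps$ and is the identity near $\Upsilon$. Fix $d$ such that for $x>d-1$, the waveguide is straight and $X=0$. Set $\om^\eps:=\Om_+^\eps\cap\{x<d\}$ and $\om:=\om^0$. Let $\mV$ be the space $\mH^1(\om)$ or, if ABC is the Dirichlet condition, its subspace of functions vanishing on $\Upsilon$. For $u,v\in\mV$, put
\[
u^\eps:=u\circ\Phi_\eps^{-1},\qquad c_j(u):=\int_0^1u(d,y)\varphi_j(y)\,dy,\qquad f_j(u):=(2\alpha_j)^{1/2}e^{-i\alpha_jd}c_j(u),
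\]
denote by $f$ the row $(f_0,\dots,f_{m-1})$, and define the symmetric \emph{bilinear} form
\begin{equation}\label{DefForm}
a_p(u,v):=\int_{\om^\eps}(\nabla u^\eps\cdot\nabla v^\eps-\lambda u^\eps v^\eps)\,dxdy-i\sum_{j<m}\alpha_jc_j(u)c_j(v)+\sum_{j\ge m}\alpha_jc_j(u)c_j(v).
\end{equation}
The forms $a_p$ and $f_j$ are bounded and depend smoothly on $p$ in norm. Indeed, the change of variables $\Phi_\eps$ turns the integral into an integral over $\om$ whose coefficients are smooth in $(p,x,y)$. As for the series, the trace theorem gives $\sum_j(1+j)|c_j(u)|^2\le C\|u\|_{\mV}^2$, while $\alpha_j$ and each of its derivatives in $\lambda$ are $O(1+j)$.

For $x\ge d$, the Fourier components of a solution (\ref{ScaSol}) are explicit. At $x=d$, they satisfy
\[
c_k(\partial_xu)=i\alpha_kc_k(u)-i(2\alpha_j)^{1/2}e^{-i\alpha_jd}\delta_{kj}\quad(k<m),\qquad\quad c_k(\partial_xu)=-\alpha_kc_k(u)\quad(k\ge m).
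\]
Conversely, a solution in $\om^\eps$ which satisfies these relations extends by Fourier series to a solution (\ref{ScaSol}). Thus, by Green's formula, finding such a solution amounts to finding $u\in\mV$ with
\begin{equation}\label{PbVar}
a_p(u,v)=-if_j(v)\quad\forall v\in\mV,\qquad\mbox{ and then }\qquad s_{kj}=f_k(u)-e^{-2i\alpha_jd}\delta_{kj}.
\end{equation}
Definition (\ref{DefForm}) also gives the energy identity
\begin{equation}\label{Energy}
\Im m\,a_p(u,\overline{u})=-|f(u)|^2/2\qquad\forall u\in\mV.
\end{equation}
So an element $u$ of the kernel of $a_p$ has $f(u)=0$, and its extension decays exponentially. This shows that all the solutions of (\ref{PbVar}) give the same $s_{kj}$, and that the kernel of $a_{p^0}$ is $\Cplx\utr$. Note that $c_j(\utr)=0$ for $j<m$, so that $f(\utr)=0$ for every $\lambda$.

\subsection{An exact formula for the scattering matrix}

Fix a closed hyperplane $\mW$ of $\mV$ which is stable under conjugation and does not contain $\utr$, for example the orthogonal complement of $\utr$.

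\begin{proposition}\label{PropExact}
For $p$ close to $p^0$, there are unique $\phi\in\utr+\mW$ and $z_0,\dots,z_{m-1}\in\mW$ such that
\begin{equation}\label{PbW}
a_p(\phi,w)=0,\qquad a_p(z_j,w)=-if_j(w)\qquad\forall w\in\mW.
\end{equation}
They depend smoothly on $p$, and so do
\[
D:=a_p(\phi,\utr),\qquad g_j:=a_p(z_j,\utr),\qquad \mathsf{b}_{kj}:=f_k(z_j)-e^{-2i\alpha_jd}\delta_{kj}.
\]
With $g=(g_0,\dots,g_{m-1})$, we have $f(\phi)=-ig$ and
\begin{equation}\label{Exact}
\Im m\,D=-|g|^2/2,\qquad\qquad\mathsf{s}=\mathsf{b}+i\,g^\top g/D\quad\mbox{if }D\ne0.
\end{equation}
If $D=0$, the $z_j$ solve (\ref{PbVar}) and $\mathsf{s}=\mathsf{b}$. This is the case at $p^0$, where $\phi=\utr$.
\end{proposition}

\begin{proof}
$\star$ We have $\Re e\,a_{p^0}(w,\overline{w})+(\lambda^0+1)\|w\|^2_{\mL^2(\om)}\ge\|w\|^2_{\mH^1(\om)}$, and $\mW$ is compactly embedded in $\mL^2(\om)$. Hence the operator $\mW\to\mW'$ induced by $a_{p^0}$ is Fredholm of index zero. Let $w$ be in its kernel. Since $a_{p^0}(w,\utr)=0$ as well, $a_{p^0}(w,\cdot)$ vanishes on $\mV$, and so $w\in\Cplx\utr\cap\mW=\{0\}$. The operator is therefore invertible at $p^0$, hence for $p$ close to $p^0$, with a smooth inverse. This gives $\phi-\utr$ and the $z_j$, and shows that $\phi=\utr$, $D=0$ at $p^0$.

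\smallskip\noindent
$\star$ By symmetry of $a_p$, we have $a_p(z_j,\phi)=0$. As $\utr-\phi\in\mW$ and $f(\utr)=0$, we get
\[
g_j=a_p(z_j,\utr-\phi)=-if_j(\utr-\phi)=if_j(\phi).
\]
Next, $a_p(\phi,v)=D$ for all $v\in\utr+\mW$, in particular for $v=\phi$ and $v=\overline{\phi}$. The second choice and (\ref{Energy}) yield $\Im m\,D=-|g|^2/2$.

\smallskip\noindent
$\star$ For any $c\in\Cplx$, the function $u=z_j+c\,\phi$ satisfies the equation in (\ref{PbVar}) for all $v\in\mW$. Since $\mV=\mW\oplus\Cplx\phi$, it remains to test with $v=\phi$, which gives $cD=-g_j$. If $D\ne0$, take $c=-g_j/D$. Then $s_{kj}=\mathsf{b}_{kj}+cf_k(\phi)=\mathsf{b}_{kj}+ig_kg_j/D$. If $D=0$, then $g=0$ and we take $c=0$.
\end{proof}

In particular $\mathsf{b}(p^0)=\mathfrak{s}$, and we may take $\zeta_j=z_j(p^0)$.

\subsection{Computation of the derivatives}

\begin{lemma}\label{LemmaDeriv}
Let $v$ be $\utr$ or one of the $\zeta_j$. At $p=p^0$, we have
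\[
\partial_\lambda a_p(v,\utr)=-\int_{\Om_+}v\,\utr\,dxdy,\qquad\qquad\partial_\eps a_p(v,\utr)=\ell(v).
\]
\end{lemma}

\begin{proof}
$\star$ For $j<m$ we have $c_j(\utr)=0$, and for $j\ge m$ we have $\partial_\lambda\alpha_j=-1/(2\alpha_j)$. Therefore
\[
-\partial_\lambda a_p(v,\utr)=\int_\om v\,\utr\,dxdy+\sum_{j\ge m}\frac{c_j(v)c_j(\utr)}{2\alpha_j}.
\]
For $j\ge m$ and $x>d$, the $j$-th Fourier components of $v$ and $\utr$ are their values at $x=d$ multiplied by $e^{-\alpha_j(x-d)}$. So the series equals the integral of $v\,\utr$ over $(d;+\infty)\times(0;1)$.

\smallskip\noindent
$\star$ By elliptic regularity, $v$ and $\utr$ are smooth up to $\gamma$. Extend them across $\gamma$ to functions which are smooth near the support of $X$. Then
\[
a_{(\eps,\lambda^0)}(v\circ\Phi_\eps,\utr\circ\Phi_\eps)=\int_{\om^\eps}(\nabla v\cdot\nabla\utr-\lambda^0v\,\utr)\,dxdy+\mbox{terms independent of }\eps.
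\]
Differentiate at $\eps=0$. The wall moves with normal velocity $H$ and $\partial_n\utr=0$ on $\gamma$, so the right hand side gives $\ell(v)$. The left hand side gives
\[
\partial_\eps a_p(v,\utr)+a_{p^0}(X\cdot\nabla v,\utr)+a_{p^0}(v,X\cdot\nabla\utr).
\]
The second term is zero because $\utr$ is in the kernel of $a_{p^0}$. So is the third one when $v=\utr$. When $v=\zeta_j$, it equals $-if_j(X\cdot\nabla\utr)$, which is zero because $X$ vanishes at $x=d$.
\end{proof}

\section{The Fano resonance}\label{SectionFano}

\subsection{Behaviour of the scattering matrix}

We now expand $D=a_p(\phi,\utr)$ and $g_j=a_p(z_j,\utr)$ at $p^0$. We use the coordinates $(\eps,\delta)$, where
\[
\delta:=\lambda-\lambda^0-\eps\ell_m,\qquad\mbox{ and we set }\qquad\rho:=|\eps|+|\delta|,\qquad\sigma:=\eps^2+|\delta|.
\]
Since $a_{p^0}(\cdot,\utr)=0$, the derivatives of $\phi$ and $z_j$ do not contribute to the gradients of $D$ and $g$ at $p^0$. Thus Lemma \ref{LemmaDeriv} and definitions (\ref{DefEll}), (\ref{DefTau}) give
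\begin{equation}\label{Order1}
D=-\delta+O(\rho^2),\qquad\qquad g=\eps\tau+O(\sigma).
\end{equation}
Let $D_2$ be the coefficient of $\eps^2$ in the Taylor expansion of $D$, and set $\mu_0:=\Re e\,D_2$. Writing $\Im m\,D=-|g|^2/2$ on the line $\delta=0$, we find $\Im m\,D_2=-|\tau|^2/2$. The terms in $\eps\delta$ and $\delta^2$, as well as the third order remainder, are $O(\rho\sigma)$. Consequently
\begin{equation}\label{Order2}
-iD=N+O(\rho\sigma)\qquad\mbox{ with }\qquad N:=i(\delta-\eps^2\mu_0)-\eps^2|\tau|^2/2.
\end{equation}
We are ready for the main result.

\begin{theorem}\label{MainThm}
Let $\ell_m$ and $\tau$ be given by (\ref{DefEll}) and (\ref{DefTau}).\\[3pt]
$\star$ If $\lambda'\ne\ell_m$, then $\mathsf{s}(\eps,\lambda^0+\eps\lambda')=\mathfrak{s}+O(\eps)$ as $\eps\to0$.\\[3pt]
$\star$ If $\tau\ne0$, then $\mathsf{s}$ is smooth in a punctured neighbourhood of $p^0$, where it satisfies
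\begin{equation}\label{Uniform}
\Big|\,\mathsf{s}(\eps,\lambda^0+\eps\ell_m+\delta)-\mathfrak{s}-\frac{\eps^2\,\tau^\top\tau}{i(\delta-\eps^2\mu_0)-\eps^2|\tau|^2/2}\,\Big|\le C\,(|\eps|+|\delta|).
\end{equation}
In particular, uniformly for $\mu$ in bounded subsets of $\R$,
\begin{equation}\label{Limit}
\lim_{\eps\to0}\ \mathsf{s}(\eps,\lambda^0+\eps\ell_m+\eps^2\mu)=\mathfrak{s}+\frac{\tau^\top\tau}{i(\mu-\mu_0)-|\tau|^2/2}.
\end{equation}
\end{theorem}

\begin{proof}
We use (\ref{Exact}) in the form $\mathsf{s}=\mathsf{b}+g^\top g/(-iD)$, with $\mathsf{b}=\mathfrak{s}+O(\rho)$.

\smallskip\noindent
$\star$ Here $\delta=\eps(\lambda'-\ell_m)$. By (\ref{Order1}), $|D|\ge c|\eps|$ with $c>0$, and $g=O(\eps)$. So $g^\top g/D=O(\eps)$.

\smallskip\noindent
$\star$ If $\tau\ne0$, then $N$ is an invertible $\R$-linear function of the pair $(\eps^2,\delta)$, whence $|N|\ge c\,\sigma$ with $c>0$. By (\ref{Order2}), $-iD=N(1+O(\rho))$. In particular $D\ne0$, and $\mathsf{s}$ is smooth, for $p\ne p^0$ close to $p^0$. By (\ref{Order1}), $g^\top g=\eps^2\tau^\top\tau+O(\rho\sigma)$. Dividing, we obtain $g^\top g/(-iD)=\eps^2\tau^\top\tau/N+O(\rho)$, which is (\ref{Uniform}). Taking $\delta=\eps^2\mu$ gives (\ref{Limit}).
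\end{proof}

\begin{remark}
The right hand side of (\ref{Limit}) determines $\mu_0$, which therefore does not depend on the choices of $X$, $d$ and $\mW$. The resonance is centred at $\lambda^0+\eps\ell_m+\eps^2\mu_0$ and has width $\eps^2|\tau|^2$. The way of writing (\ref{Limit}) with a row $\tau$ is borrowed from \cite{ChNa20}.
\end{remark}

\subsection{Identification of the constants}\label{ParagraphConstants}

This paragraph is not used in the proofs of our theorems. It shows that Theorem \ref{MainThm} contains \cite[Thm.~5.1]{ChNa18} exactly as stated there, in terms of the augmented scattering matrix $\mathbb{S}$.

In \cite{ChNa18}, the number $\ell_m$ is called $\ell_m(H)$, and the condition for the second assertion reads $\ell_\bullet(H)\ne\ell_m(H)\,t$, where $\ell_\bullet(H)=\ell(\overline{\zeta})$ and $t=\int_{\Om_+}\overline{\zeta}\,\utr\,dxdy$. Since $\ell_\bullet(H)-\ell_m(H)\,t=\overline{\tau}$, this is our condition $\tau\ne0$. It is also assumed there that the $m$-th Fourier component of $\utr$ in the outlet is $Ke^{-\alpha^0_mx}\cos(\pi my)$ with $K>0$, where $\alpha_m^0$ is the value of $\alpha_m$ at $\lambda^0$. With $A:=2/(\alpha_m^0K^2)$, the limit along the parabolas is written
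\begin{equation}\label{LimitCN}
\mathfrak{s}+\frac{\mathbb{S}'_{\bullet m}\mathbb{S}'_{m\bullet}}{iA\mu-\mathbb{S}''_{mm}}.
\end{equation}
Here $\mathbb{S}'$ and $\mathbb{S}''$ are the coefficients of $\eps$ and $\eps^2$ in the expansion of $\mathbb{S}$ along the line $\delta=0$. Only the entries $\mathbb{S}_{m\bullet}=\mathbb{S}_{\bullet m}^\top=(S_{0m},\dots,S_{m-1\,m})$ and $\mathbb{S}_{mm}=S_{mm}$ appear. They are defined by the solution of (\ref{Pb}) of the form
\[
Z_m=w_m^-+\sum_{k=0}^mS_{km}w_k^++\dots,\qquad\quad w_m^\pm:=(4\alpha_m)^{-1/2}(e^{\alpha_mx}\mp ie^{-\alpha_mx})\varphi_m(y),
\]
where the dots contain only the decaying modes of index $j>m$.

As $\kappa:=c_m(\utr)=Ke^{-\alpha_m^0d}/\sqrt2\ne0$, we may choose $\mW=\ker c_m$. Then $c_m(\phi)=\kappa$ and $a_p(\phi,v)=D\,c_m(v)/\kappa$ for all $v\in\mV$. So $\phi^\eps$ extends to a solution of (\ref{Pb}) whose components of index $j\ne m$ are outgoing or decaying. Its outgoing amplitudes form the row $f(\phi)=-ig$. Its $m$-th component is
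\[
(Pe^{\alpha_mx}+Qe^{-\alpha_mx})\varphi_m=\alpha_m^{1/2}\big((P-iQ)\,w_m^-+(P+iQ)\,w_m^+\big),
\]
where $Pe^{\alpha_md}+Qe^{-\alpha_md}=\kappa$ and $2\alpha_mPe^{\alpha_md}=D/\kappa$. These two equations give
\[
P=(1+O(\rho))\,D/(\sqrt2\,\alpha_m^0K),\qquad\qquad Q=K/\sqrt2+O(\rho).
\]
Dividing $\phi^\eps$ by $\alpha_m^{1/2}(P-iQ)\ne0$, we obtain $Z_m$. Hence
\[
1+\mathbb{S}_{mm}=\frac{2P}{P-iQ}=(iA+O(\rho))\,D,\qquad\quad\mathbb{S}_{m\bullet}=\frac{-ig}{\alpha_m^{1/2}(P-iQ)}=(A^{1/2}+O(\rho))\,g.
\]
On the line $\delta=0$, expansions (\ref{Order1}) and (\ref{Order2}) now give
\[
\mathbb{S}'_{m\bullet}=A^{1/2}\tau,\qquad\qquad\mathbb{S}''_{mm}=A\,(i\mu_0+|\tau|^2/2).
\]
So (\ref{LimitCN}) coincides with (\ref{Limit}). By (\ref{TauReal}), we also recover the explicit value $\mathbb{S}'_{m\bullet}=A^{1/2}(\ell_\bullet(H)-\ell_m(H)\,t)\,\mathfrak{s}$ found in \cite{ChNa18}.

\section{Application to non reflection and perfect reflection}\label{SectionRT}

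Suppose now that $m=1$ and that $\utr$ is even in $x$; in the odd case, exchange the superscripts $N$ and $D$ below. Let $\Om^\eps$ be the symmetric waveguide whose right half is $\Om_+^\eps$. Denote by $\rcoef(p)$ and $\tcoef(p)$ the reflection and transmission coefficients in $\Om^\eps$ of the wave $w_0^-$ coming from $+\infty$. Denote by $\rcoef^N(p)$ and $\rcoef^D(p)$ the $1\times1$ scattering matrices of (\ref{Pb}) with the Neumann and the Dirichlet condition on $\Upsilon$. Both have modulus one. Splitting the field into its even and odd parts gives
\begin{equation}\label{HalfSum}
\rcoef=(\rcoef^N+\rcoef^D)/2,\qquad\qquad\tcoef=(\rcoef^N-\rcoef^D)/2.
\end{equation}
From here, the argument is that of \cite[\S6]{ChNa18}: $\rcoef^N$ travels around the unit circle while $\rcoef^D$ hardly moves.

\begin{theorem}\label{ThmRT}
Suppose that $\tau\ne0$.\\[3pt]
$\star$ If $\rcoef^N(p^0)\ne-\rcoef^D(p^0)$, then for every small $\eps\ne0$, the coefficient $\rcoef(\eps,\cdot)$ vanishes at some $\lambda^\eps=\lambda^0+\eps\ell_m+O(\eps^2)$.\\[3pt]
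$\star$ If $\rcoef^N(p^0)\ne\rcoef^D(p^0)$, the same holds for $\tcoef(\eps,\cdot)$.
\end{theorem}

\begin{proof}
Since $\lambda^0$ is simple, the Dirichlet problem has no trapped mode at $p^0$. The first step of the proof of Proposition \ref{PropExact} applies to it with the whole space in place of $\mW$, and shows that $\rcoef^D$ is smooth near $p^0$. Take $\eta=-1$ for the first assertion and $\eta=1$ for the second, and set
\[
h_\eps(\mu):=\eta\,(\rcoef^N/\rcoef^D)(\eps,\lambda^0+\eps\ell_m+\eps^2\mu),\qquad\quad h_\infty:=\eta\,\rcoef^N(p^0)/\rcoef^D(p^0)\ne1.
\]
By (\ref{HalfSum}), it suffices to solve $h_\eps(\mu)=1$ with $\mu$ bounded independently of $\eps$. We have $\rcoef^N=\mathsf{s}$, and $\tau^2=\mathfrak{s}|\tau|^2$ by (\ref{TauReal}). Theorem \ref{MainThm} shows that on any compact interval, $h_\eps$ is continuous for small $\eps\ne0$ and converges uniformly to
\[
h(\mu):=h_\infty\,\frac{2i(\mu-\mu_0)+|\tau|^2}{2i(\mu-\mu_0)-|\tau|^2}.
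\]
This M\"obius transform is a homeomorphism from $\R$ onto the unit circle deprived of $h_\infty$. Choose a compact interval $J$ which it maps onto a short arc centred at $1$. For small $\eps\ne0$, we have $\Re e\,h_\eps>0$ on $J$, and $\Im m\,h_\eps$ has opposite signs at the two ends of $J$. So $h_\eps(\mu)$ is real and positive for some $\mu\in J$. As $|h_\eps|=1$, we get $h_\eps(\mu)=1$.
\end{proof}

\section{Conclusion}

We obtained the Fano resonance theorem of \cite{ChNa18}, and its consequence for non reflection and perfect reflection, from one exact identity and one computation of derivatives. The argument gives slightly more than the original statements. The assumption $K\ne0$ on the decay of the trapped mode is not needed, and estimate (\ref{Uniform}) holds in a whole punctured neighbourhood of $(0,\lambda^0)$. Formula (\ref{Exact}) remains valid when $\tau=0$, but describing the resonance in that case requires further Taylor coefficients of $g$ and $D$, which we have not computed.

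\begin{thebibliography}{99}

\bibitem{BoSt94} A.-S. Bonnet-Bendhia and F. Starling. Guided waves by electromagnetic gratings and non-uniqueness examples for the diffraction problem. \emph{Math. Methods Appl. Sci.}, 17:305--338, 1994.

\bibitem{Ches25} L. Chesnel. A few techniques to achieve invisibility in waveguides. arXiv:2511.09172, 2025.

\bibitem{ChNa18} L. Chesnel and S.A. Nazarov. Non reflection and perfect reflection via Fano resonance in waveguides. \emph{Commun. Math. Sci.}, 16(7):1779--1800, 2018. Numbering refers to arXiv:1801.08889.

\bibitem{ChNa20} L. Chesnel and S.A. Nazarov. Exact zero transmission during the Fano resonance phenomenon in non symmetric waveguides. \emph{Z. Angew. Math. Phys.}, 71, 2020. arXiv:1907.08439.

\bibitem{FaSJ03} S. Fan, W. Suh and J.D. Joannopoulos. Temporal coupled-mode theory for the Fano resonance in optical resonators. \emph{J. Opt. Soc. Am. A}, 20(3):569--572, 2003.

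\bibitem{Fano61} U. Fano. Effects of configuration interaction on intensities and phase shifts. \emph{Phys. Rev.}, 124:1866--1878, 1961.

\bibitem{Fesh62} H. Feshbach. A unified theory of nuclear reactions. II. \emph{Ann. Physics}, 19:287--313, 1962.

\bibitem{HePi18} A. Henrot and M. Pierre. \emph{Shape variation and optimization}. European Mathematical Society, 2018.

\bibitem{Howl75} J.S. Howland. The Livsic matrix in perturbation theory. \emph{J. Math. Anal. Appl.}, 50:415--437, 1975.

\bibitem{KaNa02} I.V. Kamotskii and S.A. Nazarov. An augmented scattering matrix and exponentially decreasing solutions of an elliptic problem in a cylindrical domain. \emph{J. Math. Sci.}, 111:3657--3666, 2002.

\bibitem{LuZh26} Y.Y. Lu and J. Zhou. Local robustness of bound states in the continuum through scattering-matrix eigenvector continuation. arXiv:2603.08489, 2026.

\bibitem{Naza13} S.A. Nazarov. Enforced stability of a simple eigenvalue in the continuous spectrum of a waveguide. \emph{Funct. Anal. Appl.}, 47(3):195--209, 2013.

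\bibitem{NaPl94} S.A. Nazarov and B.A. Plamenevsky. \emph{Elliptic problems in domains with piecewise smooth boundaries}. De Gruyter, 1994.

\bibitem{ShTu12} S.P. Shipman and H. Tu. Total resonant transmission and reflection by periodic structures. \emph{SIAM J. Appl. Math.}, 72(1):216--239, 2012.

\bibitem{ShVe05} S.P. Shipman and S. Venakides. Resonant transmission near nonrobust periodic slab modes. \emph{Phys. Rev. E}, 71:026611, 2005.

\end{thebibliography}

\end{document}
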